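\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Trd}{\mathrm{Trd}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\qf}[1]{\langle #1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{The $\MakeLowercase{u}$-invariant of generalised quadratic forms by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a field of characteristic $2$ over which there is exactly one
quaternion division algebra $Q$. We give a short elementary proof of Dolphin's
theorem that the $u$-invariant for generalised quadratic forms over $Q$ is
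$\sup\{3,\frac12[F:F^2]+1\}$. Along the way we show that the $u$-invariant for
direct hermitian forms equals $[F:F^2]/\deg(D)$ for every division algebra $D$
with involution of the first kind in characteristic $2$, decomposable or not.
\end{abstract}

\maketitle

\section{Introduction}

How large an anisotropic quadratic form over a field $F$ can be is measured by
the $u$-invariant of $F$. In characteristic $2$ this invariant is closely tied
to the degree $[F:F^2]$ (see \cite{Baeza}). Its analogue for hermitian forms over
division algebras was introduced in \cite{Mahmoudi}, in characteristic different
from $2$. It was studied in \cite{BM} for quaternion algebras, and in particular
over \emph{Kaplansky fields}, the fields having exactly one quaternion division
algebra up to isomorphism.

In \cite{Dolphin}, Dolphin developed the corresponding theory in characteristic
$2$, for hermitian forms and for the generalised quadratic forms of
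\cite{Tits68}, singular forms included. That work culminates in the formula
\begin{equation}\label{formula}
u(Q)=\sup\{3,\tfrac12[F:F^2]+1\}
\end{equation}
for the quaternion division algebra $Q$ over a Kaplansky field $F$
\cite[(7.8)]{Dolphin}. The only earlier proof known to us is the original one.
It uses the classification of generalised quadratic forms in \cite{ET}, the Arf
invariant of \cite{Tits68}, the decomposition theory of singular forms in
\cite{singular}, and theorems on the anisotropy of direct involutions and of
tensor products of orthogonal involutions from \cite{direct} and \cite{Pfister}.
Here we prove \eqref{formula} with none of these. Beyond basic properties of
involutions and quaternion algebras, we need only the Skolem--Noether theorem
and the norm criterion for two quaternion algebras to be isomorphic.

After fixing notation in Section~\ref{forms}, we show in Section~\ref{direct}
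that totally singular forms are linear maps into a single vector space over the
division algebra, and we count its dimension. This space is known from the
theory of polar spaces (see \cite{Pasini}, which builds on
\cite[\S8.2]{Tits74}). The count yields \cite[(5.2)]{Dolphin}, without the
assumption made there that the algebra is a tensor product of quaternion
algebras. In Section~\ref{relations}, which is not needed for \eqref{formula},
we deduce the other two theorems of that paper, \cite[(4.8) and
(4.12)]{Dolphin}. In Section~\ref{quat} we prove that the $3$-dimensional form of
\cite[(6.7)]{Dolphin} is anisotropic by a four-term identity for the norm, which
takes the place of the Arf invariant. We prove \eqref{formula} in
Section~\ref{kap}. There the classification theorem is replaced by a
characteristic $2$ version of the classical scaling argument for skew-hermitian
forms over local and Kaplansky fields (cf.~\cite{Tsukamoto} and
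\cite[\S6]{BM}). The linear dependence argument that follows it is taken from
\cite[(7.5)]{Dolphin}, and is modelled on \cite{Tsukamoto}.

\section{Quadratic and hermitian forms}\label{forms}

All fields have characteristic $2$. Let $D$ be a finite-dimensional central
division algebra over a field $F$, with an $F$-linear involution $\theta$. Put
$$\Sym=\{a\in D\mid \theta(a)=a\}\quad\text{and}\quad
\Alt=\{a+\theta(a)\mid a\in D\}\,.$$
Then $\Alt\subseteq\Sym$ and $\theta(d)\Alt\, d\subseteq\Alt$ for all $d\in D$.
For $n=\deg(D)$, the $F$-spaces $\Sym$ and $\Alt$ have dimensions
$\frac12n(n+1)$ and $\frac12n(n-1)$ by \cite[(2.6)]{KMRT}.

Let $V$ be a finite-dimensional right $D$-vector space. A \emph{hermitian form}
on $V$ is a bi-additive map $h:V\times V\to D$ with $h(v,wd)=h(v,w)d$ and
$h(w,v)=\theta(h(v,w))$. It is \emph{alternating} if $h(v,v)\in\Alt$ for all
$v$, \emph{direct} if $h(v,v)\notin\Alt$ for all $v\neq0$, and
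\emph{anisotropic} if $h(v,v)\neq0$ for all $v\neq0$.

A \emph{(generalised) quadratic form} on $V$ is a map $q:V\to D/\Alt$ with
$$q(vd)=\theta(d)q(v)d\quad\text{and}\quad q(v+w)=q(v)+q(w)+(h(v,w)+\Alt)$$
for some hermitian form $h$, its \emph{polar form}. As $\Alt$ contains no
non-zero right ideal of $D$, the form $h$ is determined by $q$. We call $q$
\emph{nonsingular} if $h$ is nondegenerate, \emph{totally singular} if $h=0$,
and \emph{anisotropic} if $q(v)\neq0$ for all $v\neq0$. If $q(v)=a+\Alt$, then
taking $w=vd$ gives $h(v,v)d\equiv ad+\theta(d)a\equiv(a+\theta(a))d \bmod \Alt$
for all $d\in D$. Hence
\begin{equation}\label{polar}
h(v,v)=a+\theta(a)\,.
\end{equation}

For $a_1,\ldots,a_m\in D$, the quadratic form
$x\mapsto\sum\theta(x_\ell)a_\ell x_\ell+\Alt$ on $D^m$ is written
$\qf{a_1,\ldots,a_m}$. If all $a_\ell$ lie in $\Sym$, the hermitian form
$(x,y)\mapsto\sum\theta(x_\ell)a_\ell y_\ell$ is written
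$\qf{a_1,\ldots,a_m}^h$. The polar form of $\qf{a_1,\ldots,a_m}$ is
$\qf{a_1+\theta(a_1),\ldots,a_m+\theta(a_m)}^h$.

As in \cite{Dolphin}, we consider the supremum in $\mathbb N\cup\{\infty\}$ of
the dimensions of the anisotropic forms of each of the following kinds.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$u(D)$: & quadratic, & $u^+(D)$: & hermitian,\\
$\widetilde u(D)$: & nonsingular quadratic, & $u^-(D)$: & alternating hermitian,\\
 & & $u^+_d(D)$: & direct hermitian.
\end{tabular}
\end{center}
The choice of $\theta$ is immaterial. By \cite[(2.7)]{KMRT}, any other
$F$-linear involution is $x\mapsto s\theta(x)s^{-1}$ for some non-zero
$s\in\Sym$, and its space of alternating elements is $s\cdot\Alt$. Left
multiplication by $s$ then matches up the forms of each kind.

\section{Direct and totally singular forms}\label{direct}

Let $T=\Sym/\Alt$. For $s\in T$ and $d\in D$ put $s*d=\theta(d)sd$. This is
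additive in $d$, because for $s\in\Sym$ the cross term
$\theta(d)se+\theta(e)sd$ lies in $\Alt$. The other module axioms are clear, so
$*$ makes $T$ a right $D$-vector space.

\begin{theorem}\label{count}
We have
$$u^+_d(D)=\dim_D(T)=\frac{[F:F^2]}{\deg(D)}\,.$$
Every anisotropic totally singular quadratic form has at most this dimension.
\end{theorem}

\begin{proof}
Let $n=\deg(D)$. For ordinary multiplication, $T$ has dimension $n$ over $F$ and
so dimension $n[F:F^2]$ over $F^2$. Under $*$, an element $\lambda\in F$ acts as
ordinary multiplication by $\lambda^2$. Computing the dimension of $(T,*)$ over
$F$ in two ways therefore gives
$$n^2\dim_D(T)=n[F:F^2]\,.$$

A totally singular quadratic form $q$ on $V$ is additive, and it takes values in
$T$ by \eqref{polar}. It is thus a $D$-linear map $V\to T$, and it is
anisotropic exactly when this map is injective. Likewise, a hermitian form $h$
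defines a $D$-linear map
$$\overline h:V\to T,\qquad v\mapsto h(v,v)+\Alt,$$
and $h$ is direct exactly when $\overline h$ is injective. In both cases
$\dim_D(V)\leq\dim_D(T)$. Conversely, $\qf{s_1,\ldots,s_m}^h$ is direct whenever
$s_1,\ldots,s_m\in\Sym$ are $D$-linearly independent in $T$.
\end{proof}

\section{Relations between the $u$-invariants}\label{relations}

The general inequalities of \cite{Dolphin} now follow from the rank--nullity
theorem.

\begin{theorem}[{\cite[(4.8) and (4.12)]{Dolphin}}]\label{rel}
The following hold.
\begin{enumerate}[$(1)$]
\item $u^+(D)=u^-(D)+u^+_d(D)$.
\item $u^-(D)\leq\widetilde u(D)$.
\item $u^+(D)\leq u(D)\leq u^+(D)+u^+_d(D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
An anisotropic hermitian form $h$ is alternating on $\ker(\overline h)$, which
has codimension at most $\dim_D(T)$. Hence $u^+(D)\leq u^-(D)+u^+_d(D)$.

An anisotropic alternating form has an orthogonal basis, so we may write it as
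$\psi=\qf{b_1,\ldots,b_r}^h$ with $b_\ell=a_\ell+\theta(a_\ell)$. Let
$s_1,\ldots,s_m\in\Sym$ be independent in $T$. Then both
$$\qf{b_1,\ldots,b_r,s_1,\ldots,s_m}^h\quad\text{and}\quad
\qf{a_1,\ldots,a_r,s_1,\ldots,s_m}$$
are anisotropic. Indeed, let $(x,y)\in D^r\times D^m$ be a zero of one of them.
For the first form, reduction modulo $\Alt$ gives $y=0$, and then $x=0$. For the
second, \eqref{polar} gives $\psi(x,x)=0$, so $x=0$, and then $y=0$. This proves
$(1)$ and the first inequality in $(3)$, and the case $m=0$ proves $(2)$.

Finally, let $q$ be an anisotropic quadratic form on $V$. Its polar form $h$ is
alternating by \eqref{polar}. Choose a subspace $W$ maximal such that
$h|_{W\times W}=0$, and write $W^\perp=W\oplus U$. By maximality, $h$ is
anisotropic on $U$. By Theorem~\ref{count}, $\dim_D(W)\leq u^+_d(D)$. Hence
$$\dim_D(V)\leq\dim_D(W)+\dim_D(W^\perp)\leq2u^+_d(D)+u^-(D)=u^+(D)+u^+_d(D)\,.
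\qedhere$$
\end{proof}

\section{Quaternion algebras}\label{quat}

For $a\in F$ and $b\in F^\times$, let $[a,b)$ be the quaternion algebra
generated by $i$ and $j$ with $i^2+i=a$, $j^2=b$ and $ji=(i+1)j$. Every
quaternion algebra has this shape, and $[a,1)$ is split. We use the following
\emph{norm criterion} (see \cite[\S15.1]{Pierce}): if $L=F(i)$ is a field and
$c\in F^\times$, then $[a,c)\simeq[a,b)$ if and only if
$c\in b\,N_{L/F}(L^\times)$.

From now on $Q=[a,b)$ is a division algebra, with reduced trace $\Trd$ and
reduced norm $\Nrd$. We take all forms with respect to the canonical involution
$\gamma(x)=\Trd(x)+x$. Then $\Alt=F$ and $\Sym=\ker(\Trd)$. So a quadratic form
$q$ takes values in the $3$-dimensional $F$-space $Q/F$, and \eqref{polar} reads
$h(v,v)=\Trd(q(v))$. As $\gamma(d)d=\Nrd(d)$, we have
\begin{equation}\label{conj}
\gamma(d)xd=\Nrd(d)\,d^{-1}xd\qquad\text{for } x\in Q,\ d\in Q^\times.
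\end{equation}

Every hermitian form $h$ over $(Q,\gamma)$ has an orthogonal basis. For if
$h\neq0$, there are $v,w$ with $h(v,w)=i$, whence
$h(v+w,v+w)+h(v,v)+h(w,w)=\Trd(i)=1$. One of these three values is non-zero, so
we can split off a line and use induction.

\begin{prop}[{\cite[(6.7)]{Dolphin}}]\label{three}
There is an anisotropic nonsingular quadratic form of dimension $3$ over
$(Q,\gamma)$.
\end{prop}

\begin{proof}
The elements
$$x_1=i+\tfrac ab j,\qquad x_2=i+ij,\qquad x_3=i+\tfrac ab j+ij$$
have trace $1$, so $\qf{x_1,x_2,x_3}$ is nonsingular. Their norms are
$a+\frac{a^2}b$, $a+ab$ and $\frac{a^2}b+ab$, which add up to $0$.

Suppose that the form is isotropic. By \eqref{conj} there are conjugates
$y_\ell$ of the $x_\ell$ and scalars $\lambda_\ell\in F$, not all zero, with
$\lambda_1y_1+\lambda_2y_2+\lambda_3y_3\in F$. Taking traces gives
$\lambda_3=\lambda_1+\lambda_2$. Hence $e_1=y_1+y_3$ and $e_2=y_2+y_3$ are
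linearly dependent modulo $F$.

Let $B(x,y)=\Nrd(x+y)+\Nrd(x)+\Nrd(y)$. This $F$-bilinear form is alternating,
and $B(1,e_\ell)=\Trd(e_\ell)=0$. Therefore $B(e_1,e_2)=0$. Expanding both sides
shows that
$$\Nrd(y_1+y_2+y_3)=\Nrd(y_1)+\Nrd(y_2)+\Nrd(y_3)+B(e_1,e_2)\,.$$
As conjugation preserves norms, the right-hand side is $0$. But $y_1+y_2+y_3$
has trace $1$, so it is a non-zero element of a division algebra and has
non-zero norm. This is a contradiction.
\end{proof}

\section{Kaplansky fields}\label{kap}

Suppose now that $F$ is a Kaplansky field, with quaternion division algebra $Q$.
This hypothesis enters only through the next lemma.

\begin{lemma}\label{scale}
Let $x\in Q$ with $\Trd(x)\neq0$ and let $c\in F$. Then there is $d\in Q$ with
$\Nrd(d)=c$ and $\gamma(d)xd\equiv cx \bmod F$.
\end{lemma}

\begin{proof}
We may assume that $c\neq0$ and, after scaling $x$, that $\Trd(x)=1$. Then
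$x^2+x=\alpha\in F$, and $L=F(x)$ is a separable quadratic extension of $F$. The
Skolem--Noether theorem gives $y\in Q^\times$ with $yx=(x+1)y$. The element
$\beta=y^2$ commutes with the generators $x$ and $y$ of $Q$, so
$\beta\in F^\times$. Thus $Q\simeq[\alpha,\beta)$ and $\Nrd(y)=\beta$.

The algebra $[\alpha,c)$ is either split or isomorphic to $Q$. By the norm
criterion, $c=\Nrd(d)$ for some $d$ in $L^\times$ or in $L^\times y$. In the
first case $d^{-1}xd=x$, and in the second $d^{-1}xd=x+1$. Now apply
\eqref{conj}.
\end{proof}

\begin{theorem}[{\cite[(7.6) and (7.8)]{Dolphin}}]\label{main}
We have $\widetilde u(Q)=3$ and
$$u(Q)=\sup\{3,\tfrac12[F:F^2]+1\}\,.$$
\end{theorem}

\begin{proof}
By Theorem~\ref{count}, $t=\dim_Q(T)$ equals $\frac12[F:F^2]$.
Proposition~\ref{three} gives $u(Q)\geq\widetilde u(Q)\geq3$. If
$s_1,\ldots,s_m\in\Sym$ are independent in $T$, then $\qf{i,s_1,\ldots,s_m}$ is
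anisotropic, since taking the trace shows that the first coordinate of any zero
vanishes. Hence also $u(Q)\geq t+1$.

It remains to show that an anisotropic quadratic form $q$ of dimension $n\geq4$
is singular and satisfies $n\leq t+1$. Choose an orthogonal basis
$v_1,\ldots,v_n$ for its polar form $h$, ordered so that
$h(v_\ell,v_\ell)=\Trd(q(v_\ell))$ is non-zero precisely for $\ell\leq r$.

Suppose that $r\geq3$. Since $\dim_F(Q/F)=3$, there is a non-trivial relation
$\sum_{\ell=1}^4c_\ell\, q(v_\ell)=0$ over $F$, and we may scale it so that
$c_4\in\{0,1\}$. For $\ell=1,2,3$, Lemma~\ref{scale} gives $d_\ell\in Q$ with
$\Nrd(d_\ell)=c_\ell$ and $q(v_\ell d_\ell)=c_\ell\, q(v_\ell)$. Then
$v_1d_1+v_2d_2+v_3d_3+v_4c_4$ is a non-zero vector on which $q$ vanishes, a
contradiction.

So $r\leq2$, and in particular $q$ is singular. If $r\leq1$, put $w=v_2$. If
$r=2$, use Lemma~\ref{scale} to choose $d\in Q$ with
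$\Nrd(d)=h(v_2,v_2)/h(v_1,v_1)$, and put $w=v_1d+v_2$. In both cases $h(w,w)=0$,
so $h$ vanishes on the span of $w,v_3,\ldots,v_n$. The restriction of $q$ to
this span is anisotropic and totally singular. Hence $n-1\leq t$ by
Theorem~\ref{count}.
\end{proof}

The hermitian invariants of $Q$ come out at the same time.

\begin{cor}[{\cite[(7.2) and (7.7)]{Dolphin}}]
We have $u^-(Q)=1$ and $u^+(Q)=\frac12[F:F^2]+1$.
\end{cor}

\begin{proof}
The alternating form $\qf{1}^h$ is anisotropic. For $c_1,c_2\in F^\times$, the
form $\qf{c_1,c_2}^h$ has the zero $(d,1)$, where $d$ is chosen by
Lemma~\ref{scale} with $\Nrd(d)=c_2/c_1$. So $u^-(Q)=1$, and the value of
$u^+(Q)$ follows from Theorems~\ref{count} and~\ref{rel}.
\end{proof}

\end{document}
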